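\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Bas}{\mathrm{Bas}}
\newcommand{\IndCoh}{\mathrm{IndCoh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\op}{\mathrm{op}}
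\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\loc}[1]{\underline{\Gamma}_{#1}}

\title{Cuspidal sheaves and the discrete locus of the stack of $L$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertoloni Meli and Koshikawa classified the cuspidal sheaves on the stack of local $L$-parameters and constructed semiorthogonal decompositions indexed by the Kottwitz set. We give a short proof of their main theorems. It takes place on the stack of parameters itself, and rests on the fact that a cuspidal sheaf is determined by its restriction to the discrete parameters. It uses no Koszul duality, matrix factorizations, window theorems or computer calculations.
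\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $G$ be a quasi-split connected reductive group over a $p$-adic field $F$. Let $\Par_G$ be its stack of Weil--Deligne parameters over an algebraically closed field $\Lambda$ of characteristic $0$. The categorical local Langlands conjecture \cite{FS} identifies
\[
\mc D_G=\IndCoh(\Par_G)
\]
with the category of sheaves on $\mathrm{Bun}_G$. That category is glued from representations of the groups $G_b(F)$, $b\in B(G)$, and these are generated by parabolic inductions of supercuspidal representations. Bertoloni Meli and Koshikawa \cite{BMK} proved that $\mc D_G$ has both structures, and they classified the objects that play the role of supercuspidal representations. We give a simpler proof of their three main theorems, in full generality.

A standard parabolic subgroup $P$ with Levi quotient $M$ gives maps and adjoint functors
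\[
\Par_M\xleftarrow{q}\Par_P\xrightarrow{p}\Par_G,\qquad \Eis_P=p_*q^*,\qquad \CT_P=q_*p^!.
\]
The category $\mc D_M$ is the product of its weight subcategories $\mc D_M^\chi$, $\chi\in X^*(Z(\wh M)^\Gamma)$.

\begin{definition}[\cite{BMK}]
An object $\mc F\in\mc D_G$ is \emph{cuspidal} (resp.\ \emph{basic}) if $\Hom(\Eis_P\mc G,\mc F)=0$ whenever $P$ is proper, $\chi$ is $P$-dominant (resp.\ strictly $P$-dominant) and $\mc G\in\mc D_M^\chi$. Such objects form full subcategories $\Cusp_G\subset\Bas_G$.
\end{definition}

By \cite[\S5.1]{Kot}, an element $b\in B(G)$ amounts to a standard parabolic $P_b\supset M_b$ and a strictly $P_b$-dominant $\chi_b\in X^*(Z(\wh M_b)^\Gamma)$. It is basic if $P_b=G$. Any $\chi\in X^*(Z(\wh M)^\Gamma)=B(M)_{\mathrm{bas}}$ has an image in $B(G)$.

\begin{theorem}[{\cite[Theorem 1.1.4]{BMK}}]\label{thm:I}
The functors $\Eis_{P_b}$ are fully faithful on $\Bas_{M_b}^{\chi_b}$. Their images form a semiorthogonal decomposition of $\mc D_G$, in which $\Hom(\mc F_b,\mc F_{b'})=0$ unless $b\le b'$. The same is true of the functors $\Eis_{P_b^\op}$, with the order reversed.
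\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.6]{BMK}}]\label{thm:II}
\leavevmode
\begin{enumerate}
\item For basic $b$, the category $\Bas_G^{\chi_b}$ is generated by the $\Eis_P\Cusp_M^\chi$ such that $\chi$ has image $b$. The term with $P=G$ is left and right orthogonal to the others.
\item For any $b$, consider the category generated by the $\Eis_P\Cusp_M^\chi$ with $\chi$ dominant of image $b$. It has mutually orthogonal compact generators whose endomorphism algebras lie in degree $0$. The generators coming from $M=G$ lie in degree $0$ themselves.
\item If $G$ is semisimple, then $\Cusp_G$ is semisimple.
\item If $\chi$ is $P$-dominant, then $\Eis_P$ is conservative on $\Cusp_M^\chi$.
\end{enumerate}
\end{theorem}

The central result is the classification. A semisimple parameter $\lambda$ has a Vogan stack $\V_\lambda=V_\lambda/H_\lambda$, which is closed in $\Par_G$. A finite-dimensional representation $W$ of $H_\lambda$ gives a vector bundle $\mc O\otimes W$ on $\V_\lambda$; let $\mc V_W$ be its direct image on $\Par_G$. The torus $Z_G=Z(\wh G)^{\Gamma,\circ}$ acts on $\Par_G$ by unramified twists. Let $\wt{\mc V}_W$ be the direct image of $\mc O\otimes W$ along the finite map
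\[
t\colon Z_G\times\V_\lambda\to\Par_G .
\]
For a maximal torus $T$ of $H_\lambda\cap\wh G_\der$, consider the Minkowski difference
\[
\mc P_\lambda=\Bigl(\sum_{\alpha}[-\alpha,0]\Bigr)\ominus\Bigl(\sum_{\beta}[-\beta,0]\Bigr)\subset X^*(T)_{\mathbb R},
\]
where $\alpha$ runs over the weights of $V_\lambda$ and $\beta$ over the roots of $H_\lambda$. We call a parameter $\phi$ \emph{discrete} if its centralizer $S_\phi$ is finite modulo $Z_G$; this is ``essentially discrete'' in \cite{BMK}. The discrete parameters form an open substack $j\colon\Par_G^\disc\to\Par_G$. Cuspidal representations of $S_\phi$ are recalled in \S\ref{s:lusztig}.

\begin{theorem}[{\cite[Theorem 1.1.7 and \S12]{BMK}}]\label{thm:III}
\leavevmode
\begin{enumerate}
\item Every vector bundle on $\V_\lambda$ has the form $\mc O\otimes W$. The sheaf $\mc V_W$ is cuspidal if and only if the weights of $W$ lie in the interior of $\mc P_\lambda$. If this holds for some $W\ne0$, then the open point of $\V_\lambda$ is discrete.
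\item Let $\phi\in\V_\lambda$ be discrete. Then $W\mapsto\rho=W|_{S_\phi}$ is a bijection from the irreducible $W$ with $\mc V_W$ cuspidal to the irreducible cuspidal representations of $S_\phi$. We write $\mc V_\rho=\mc V_W$ and $\wt{\mc V}_\rho=\wt{\mc V}_W$.
\item The category $\Cusp_G$ is generated by the $\wt{\mc V}_\rho$ and is stable under truncation. The functor $j^*$ identifies it with the category of quasi-coherent complexes on $\Par_G^\disc$ whose geometric fibers contain only cuspidal representations.
\item The simple objects in the heart of $\Cusp_G$ are the $\mc V_\rho$. Non-conjugate pairs $(\phi,\rho)$ give orthogonal objects, and $\mathrm{Ext}^\bullet(\mc V_\rho,\mc V_\rho)=\bigwedge^\bullet\Lie Z_G$.
\end{enumerate}
\end{theorem}

\subsection{Some perspectives}

\subsubsection{The original proof}
The argument of \cite{BMK} completes $\Par_G$ along $\V_\lambda$ and passes to the cotangent stack of $\V_\lambda$, using coherent completeness and linear Koszul duality. There it applies the window theorem \cite{HL}, limit categories, and the decompositions of categories of matrix factorizations from \cite{BPT}. It reaches Lusztig's theory through filtered $D$-modules on stacks. The cuspidal bundles are found using the inequalities of \cite{BMKL}, which are checked by computer in the exceptional types. As noted in \cite{BMK}, Theorem~\ref{thm:I} alone can essentially be obtained from \cite{BPT}. Zhu \cite{Zhu2} obtains vector bundles from supercuspidal representations through his tame categorical equivalence.

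We use none of these results. Apart from standard facts on algebraic groups, parameters and $D$-modules, our inputs are the formalism of ind-coherent sheaves \cite{DG,GR} and three theorems of Lusztig, stated in \S\ref{s:lusztig}. These inputs are also used in \cite{BMK}. The theorems of \cite{BMK} about cotangent stacks are not needed, and we do not reprove them.

\subsubsection{Ideas taken from elsewhere}
The plan of the classification comes from \cite{BMK}: restrict to the open orbit, test against Springer sheaves, and count. So do the representations listed in \S\ref{ss:construction}. That step still goes through Lusztig's list type by type, but its verification is now short and done by hand.

The spectral geometric lemma appears in \cite{GLC,HM}, and \cite[\S17]{BMK} suggests that its weight argument should work directly on $\Par_G$. Lemma~\ref{lem:contraction} is an elementary case of the baric structures of \cite{HL}. Theorem~\ref{thm:restriction} is in the spirit of Teleman's quantization theorem \cite{Tel} and of the decompositions along strata in \cite{HL,Toda}. The cocharacter in Lemma~\ref{lem:cochar} is that of \cite[\S5]{L95}. We prove these statements in the form we need.

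\subsection{Idea of the proofs}
Almost every step compares weights of a cocharacter $\nu$. Functions along the fibers of $\Par_{P_\nu}\to\Par_{M_\nu}$ have weights $\le0$. The normal directions to $\Par_{P_\nu}\to\Par_G$ have weights $<0$. So when we filter a constant term by infinitesimal neighborhoods, only the first piece contributes to the top weight. The stacks of parameters have trivial dualizing complexes, so the many twists that occur on cotangent stacks are absent.

This observation gives the geometric lemma and the polytope $\mc P_\lambda$. Applied to both $\nu$ and $-\nu$, it shows that a cuspidal sheaf is determined by its restriction to $\Par_G^\disc$. It remains to decide which representations of $S_\phi$ occur there. The fiber of an Eisenstein series at $\phi$ is a Hodge cohomology group, and it is bounded below by a de Rham cohomology group. This excludes the non-cuspidal representations. The others are then produced by counting.

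\subsection{Guide for the reader}
Parts~\ref{p:prelim} and~\ref{p:moduli} set up the tools. In Part~\ref{p:cusp}, the restriction theorem is proved in \S\ref{s:restriction}, and Theorem~\ref{thm:III} in \S\S\ref{s:bundles}--\ref{s:springer}. Theorems~\ref{thm:I} and~\ref{thm:II} are proved in \S\ref{s:SOD}.

\part{Preliminaries}\label{p:prelim}

\section{Notation}

\subsection{Groups}
Let $q_F$ be the residue cardinality. Fix $q_F^{1/2}\in\Lambda$ and a Frobenius element $\Fr\in W_F$ with $|\Fr|=q_F$. Let $\Gamma$ be a finite quotient of $W_F$ through which it acts on $\wh G$, and put ${}^LG=\wh G\rtimes\Gamma$. Let $\wh T$ be the pinned torus and $\mathsf W$ the Weyl group. From now on $P$ and $M$ denote parabolic and Levi subgroups of ${}^LG$, and $U$ is the unipotent radical of $P$. Gothic letters denote Lie algebras, with $\mf g=\Lie\wh G$.

A cocharacter $\nu$ of $\wh G$ is \emph{admissible} if its centralizer $M_\nu\subset{}^LG$ surjects onto $\Gamma$. It then defines a parabolic $P_\nu=M_\nu\ltimes U_\nu$, with positive weights on $\mf u_\nu$, and functors $\Eis_\nu$, $\CT_\nu$. The dominant conjugate of $\nu$ is fixed by $\Gamma$. So $P_\nu$ is conjugate to a standard parabolic, and $M_\nu$ to the $L$-group of a standard Levi subgroup.

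For $M$ standard and $\chi\in X^*(Z(\wh M)^\Gamma)$, let $\bar\chi\in X^*(\wh T)_\Q^\Gamma$ be the $\Gamma$-invariant rational character of $\wh M$ that agrees with $\chi$ on $Z_M$. We call $\chi$ \emph{neutral} if $\bar\chi$ is a rational character of $\wh G$. Equivalently, the image of $\chi$ in $B(G)$ is basic. We write $\xi\le\xi'$ if $\xi'-\xi$ is a nonnegative combination of positive roots of $\wh G$. Then $b\le b'$ means that $\bar\chi_b\le\bar\chi_{b'}$ and that $\chi_b$, $\chi_{b'}$ agree on $Z(\wh G)^\Gamma$.

\subsection{Sheaves}
Stacks and functors are derived. Our stacks are disjoint unions of QCA stacks in the sense of \cite{DG}. Coherent sheaves have quasi-compact support, so they are the compact objects of $\IndCoh$. Serre duality is denoted by $\D$. ``Generated'' means generated under shifts and colimits. Filtrations are increasing, exhaustive and indexed by $\mathbb N$.

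A quasi-coherent complex on a noetherian scheme vanishes if its derived fibers at all geometric points vanish \cite[Lemma 2.12]{Nee}. We call this the \emph{fiber test}. Our constructions commute with extension of $\Lambda$, so any given geometric point may be assumed to be a $\Lambda$-point.

For a locally closed subset $Y$ of a stack $X$, let $\loc Y$ be local cohomology along $Y$, viewed as an endofunctor of $\IndCoh(X)$. It commutes with $f^!$ and $f_*$ in the evident sense.

\begin{lemma}\label{lem:GR}
Let $f\colon X\to X'$ have perfect relative tangent complex $T_f$. Let $Y\subset X$ be a reduced locally closed substack on which $f$ is a locally closed immersion. For $\mc F\in\IndCoh(X')$, the object $\loc{f(Y)}\mc F$ has a functorial filtration with pieces
\[
f_*\bigl(\Sym^n(T_f[1])\otimes\loc Yf^!\mc F\bigr),\qquad n\ge0 .
\]
\end{lemma}

\begin{proof}
The map $\hat f$ between the formal completions along $Y$ and $f(Y)$ is a nil-isomorphism. By \cite[Vol.~II, Ch.~9, \S5]{GR}, its infinitesimal neighborhoods filter the dualizing complex of the target, with pieces $\hat f_*(\Sym^n(T_f[1])\otimes\omega)$. Take the $!$-tensor product with $\mc F$ and push forward to $X'$.
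\end{proof}

\part{Moduli stack of \texorpdfstring{$L$}{L}-parameters}\label{p:moduli}

\section{\texorpdfstring{$L$}{L}-parameters and Vogan stacks}

\subsection{Stacks of parameters}
We recall some standard facts; see \cite{DHKM,Zhu1}. Let $A$ be a linear algebraic group with a surjection onto $\Gamma$, with kernel $\wh A$. Let $\Par_A$ be the derived stack of homomorphisms $W_F\ltimes\mathbb G_{\mathrm a}\to A$ over $\Gamma$, modulo $\wh A$. It is a disjoint union of quotients of derived zero loci
\begin{equation}\label{eq:chart}
\{(g,N)\in K\theta\times\mf k:\ \mathrm{Ad}(g)N=q_FN\}/K .
\end{equation}
Here the restriction to the inertia group $I_F$ is fixed, $K$ is its centralizer in $\wh A$, and $\theta$ is one possible value of $\Fr$.

For a representation $E$ of $A$, the cohomology of the Weil--Deligne group is a perfect complex on $\Par_A$, in degrees $0,1,2$:
\[
\bC(E)=\bigl[E^{I_F}\xrightarrow{(g-1,\ N)}E^{I_F}\oplus E^{I_F}\xrightarrow{(N,\ 1-q_F^{-1}g)}E^{I_F}\bigr].
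\]
The tangent complex of $\Par_A$ is $\bC(\mf a)[1]$, and \eqref{eq:chart} shows that the dualizing complex is $\mc O$. If $A\to A'$ is surjective, then $f\colon\Par_A\to\Par_{A'}$ is quasi-smooth and $f^!\simeq f^*$. In this case $\Par$ also commutes with base change along any $A''\to A'$. The map $p\colon\Par_P\to\Par_G$ is proper. It follows that $\Eis$ and $\CT$ are transitive and continuous, and that $\Eis$ preserves coherence and commutes with $\D$.

\begin{lemma}\label{lem:contraction}
Let $A=M\ltimes U$, and let $\nu$ be a central cocharacter of $M$ with positive weights on $\mf u$. Let $q\colon\Par_A\to\Par_M$ be the projection and $\sigma$ its section.
\begin{enumerate}
\item The cone of $\mc O\to q_*\mc O$ has negative $\nu$-weights.
\item Let $\mc H\in\QCoh(\Par_A)$, and suppose that $q_*\mc H$ has $\nu$-weights $\le m$. Then so does $\mc R=\sigma^*\mc H$. Moreover, $\mc H$ has a filtration with pieces $q^*\mc R_m,q^*\mc R_{m-1},\dots$, where $\mc R_k$ is the part of weight $k$.
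\end{enumerate}
The same holds over any open substack of $\Par_M$.
\end{lemma}

\begin{proof}
Put $K_U=K\cap U$. Over a chart of $\Par_M$, the stack $\Par_A$ is the derived zero locus of a map $K_U\times\mf k_U\to\mf k_U$, modulo the unipotent group $K_U$. Hence $q_*$ is conservative on $\QCoh$. Also $q_*\mc O$ is computed by a Koszul--Chevalley complex, which is a free graded-commutative algebra on four copies of $\mf k_U^\vee$. This gives (1).

For (2), let $\mc G_m$ be the weight $m$ part of $q_*\mc H$, and let $\mc H'$ be the cone of $q^*\mc G_m\to\mc H$. By (1) and the projection formula, $q_*\mc H'$ has weights $\le m-1$. Repeat with $\mc H'$. The colimit of the successive cones is killed by $q_*$, so it is zero. Thus $\mc H$ is filtered with pieces $q^*\mc G_k$, where $\mc G_k$ has weight $k\le m$. Applying $\sigma^*$ gives $\mc R=\bigoplus_k\mc G_k$.
\end{proof}

\subsection{Vogan stacks and their strata}\label{ss:vogan}
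Let $\lambda\colon W_F\to{}^LG$ be semisimple, and put $\theta=\lambda(\Fr)$. Write
\[
H=H_\lambda=Z_{\wh G}(\lambda),\qquad V=V_\lambda=\{N\in\mf g:\ \mathrm{Ad}(\lambda(w))N=|w|N\text{ for all }w\}.
\]
The group $H$ is reductive and has finitely many orbits in $V$ \cite[\S4]{Vog}. Every cocharacter $\nu$ of $H$ is admissible, and $\lambda$ factors through $M_\nu$. For a subgroup $A\subset{}^LG$, put $H_A=H\cap A$, $V_A=V\cap\mf a$ and $\V_A=V_A/H_A$.

Choose a homomorphism $v\colon\Lambda^\times\to\Q$ with $v(q_F)=1$. The Zariski closure of $\theta^{\mathbb Z}$ has a rational cocharacter $\mu$ that acts with weight $v(a)$ on the $a$-eigenspace of $\theta$ in any representation. Some power of $\theta$ lies in $H$. So $\mu$ is a central rational cocharacter of $H$, and it has weight $1$ on $V$.

Let $A$ be ${}^LG$, $P_\nu$ or $M_\nu$, with $\nu$ a cocharacter of $H$. For a locally closed $H_A$-stable subset $C\subset V_A$, consider the reduced stack
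\[
X_C=\{(u,N)\in H_A\times C:\ u\text{ is unipotent},\ uN=N\}/H_A .
\]
By the Jordan decomposition, $(u,N)\mapsto(u\theta,N)$ is a locally closed immersion $X_C\to\Par_A$. If $C$ is the orbit of $c$, then $X_C$ is the unipotent variety of the stabilizer of $c$, modulo conjugation. The fibers of the map from $\Par_G$ to its coarse moduli space are the closed subsets $X_{V_\lambda}$. The semisimple part of an element of $K_U\theta$ is $K_U$-conjugate to $\theta$. Hence $q^{-1}(X_C)=X_{C+V_U}$ for $C\subset V_M$.

For $c\in V$, choose $\varphi\colon\SL_2\to\wh G$ with nilpositive element $c$ and diagonal cocharacter $\iota$, such that
\[
\lambda_0(w)=\lambda(w)\,\iota(|w|^{-1/2})
\]
commutes with $\varphi$ \cite[Proposition 2.2]{GrR}. Let $H_c$ be the stabilizer of $c$.

\begin{lemma}\label{lem:cochar}
If $(\lambda,c)$ is discrete, then $[\mf h,c]=V$, and $\iota$ is central in $H$ and has weight $2$ on $V$. Otherwise, there is a nonzero cocharacter $\nu$ of $H_c\cap\wh G_\der$ such that $[\mf h_{P_\nu},c]=V_{P_\nu}$ and one of the following holds:
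\begin{enumerate}
\item[(a)] $H_c\subset P_\nu$;
\item[(b)] $H_c$ is reductive and $[\mf h,c]=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rational cocharacter $\iota-2\mu$ of $H$ fixes $c$. Let $\nu$ be an integral positive multiple of its component in $\wh G_\der$. Consider the part of $\mathrm{ad}\,c\colon\mf h\to V$ of weight $k$ for $\iota-2\mu$. It is the raising operator from weight $k$ to weight $k+2$ in the $\SL_2$-submodule of $\mf g$ on which $\lambda_0$ acts by $|\cdot|^{-k/2}$. This is surjective for $k\ge0$, so $[\mf h_{P_\nu},c]=V_{P_\nu}$. The centralizer of $c$ lies in the Jacobson--Morozov parabolic defined by $\iota$, and $\mu$ is central in $H$. So $H_c\subset P_\nu$.

If $\nu\ne0$, then $(\lambda,c)$ is not discrete and we are in case (a). If $\nu=0$, then $[\mf h,c]=V$, and $\iota$ is central in $H$ with weight $2$ on $V$. Hence $H_c=Z_{\wh G}(\lambda_0,\varphi)$ is reductive. Either $(\lambda,c)$ is discrete, or $H_c\cap\wh G_\der$ has a nonzero cocharacter. Any such cocharacter gives case (b).
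\end{proof}

\subsection{Discrete parameters}\label{ss:discrete}
A discrete parameter is Frobenius-semisimple, since the unipotent part of Frobenius centralizes it. Let $\phi=(\lambda,c)$ be discrete and put $S=S_\phi=H_c$. By Lemma~\ref{lem:cochar}, the orbit $C$ of $c$ is open. At $\phi$ and its twists, $\bC(\mf g_\der)$ has $H^0=H^2=0$ and Euler characteristic $0$, so it is acyclic. Hence the restriction
\[
e\colon Z_G\times BS\to\Par_G
\]
of $t$ is \'etale. It follows that $\Par_G^\disc$ is open and smooth, and that $e$ is a finite \'etale cover of one of its connected components.

Let $J=(Z_{\wh G}(\lambda_0)\cap\wh G_\der)^\circ$; this is the group $I_{\lambda,\der}$ of \cite{BMK}. It is semisimple, and $c$ is distinguished in $\mf j$. By Lemma~\ref{lem:cochar}, $V$ is the weight $2$ space of $\iota$ in $\mf j$, and $H^\circ=Z_G\cdot H_J$ with $H_J=Z_J(\iota)$. Since $C$ is connected, $H=H^\circ S$. None of these objects changes when $\phi$ is twisted by $Z_G$.

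\section{Eisenstein series and constant terms}

\subsection{Cuspidality in terms of weights}

\begin{lemma}\label{lem:weights}
An object $\mc F\in\mc D_G$ is cuspidal (resp.\ basic) if and only if $\CT_\nu\mc F$ has $\nu$-weights $<0$ (resp.\ $\le0$) for every nonzero admissible cocharacter $\nu$ of $\wh G_\der$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is dominant. It is then a positive combination of the cocharacters $\nu_i$ of $\wh G_\der$ defining the maximal parabolics $P_i\supset P_\nu$. A weight $\chi$ for $P_i$ is dominant (resp.\ strictly dominant) exactly when $\langle\nu_i,\chi\rangle\ge0$ (resp.\ $>0$). So the condition is necessary, by adjunction and transitivity. It is sufficient because any $P_\nu$-dominant (resp.\ strictly $P_\nu$-dominant) $\chi$ has $\langle\nu,\chi\rangle\ge0$ (resp.\ $>0$).
\end{proof}

In particular, both conditions are preserved by colimits and by extension of $\Lambda$. If $\mc F\in\mc D_G^\chi$ and $\nu$ is any noncentral admissible cocharacter, the bound $0$ becomes $\langle\nu,\bar\chi\rangle$.

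\begin{corollary}\label{cor:dual}
Let $\mc G$ be coherent, with $\D\mc G$ basic (resp.\ cuspidal). Let $\nu$ be as in Lemma~\ref{lem:weights}, and let $\mc H$ have $\nu$-weights $<0$ (resp.\ $\le0$). Then $\Hom(\mc G,\Eis_\nu\mc H)=0$.
\end{corollary}

\begin{proof}
As $\mc G$ is compact, we may assume that $\mc H$ is coherent. Now apply $\D$.
\end{proof}

\subsection{The spectral geometric lemma}
Let $\nu_1,\nu_2$ be dominant cocharacters of $\wh T^\Gamma$, with parabolics $P_i=M_i\ltimes U_i$. Each $\Gamma$-fixed class in $\mathsf W_{M_1}\backslash\mathsf W/\mathsf W_{M_2}$ has a representative $w$ in $N_{\wh G}(\wh T)^\Gamma$. We write $wM_2$ and $w\mc F$ for conjugates. Superscripts on $\Eis$ and $\CT$ in this subsection indicate the ambient group.

\begin{proposition}\label{prop:geom}
For $\mc F\in\mc D_{M_2}$, the object $\CT_{\nu_1}\Eis_{\nu_2}\mc F$ has a finite functorial filtration indexed by these $w$. The $w$-th term receives a natural map from
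\[
\Phi_w(\mc F)=\Eis^{M_1}_{w\nu_2}\CT^{wM_2}_{\nu_1}(w\mc F).
\]
The cone lies in the category generated by the objects $\Eis^{M_1}_{w\nu_2}(\mc E\otimes\CT^{wM_2}_{\nu_1}(w\mc F))$, where $\mc E\in\QCoh(\Par_{M_1\cap wM_2})$ has negative $\nu_1$-weights.
\end{proposition}

\begin{proof}
By base change, the functor is given by the correspondence $\mf X=\Par_{P_1}\times_{\Par_G}\Par_{P_2}$. This classifies a parameter with two parabolics containing it. Their relative position is a $\Gamma$-fixed double coset. Stratify $\mf X$ accordingly and filter by local cohomology.

Fix $w$. After conjugating $\nu_2$ and $\mc F$, we may take $w=1$; dominance plays no further role. The stratum is the image of the immersion $f\colon\Par_A\to\mf X$, where $A=P_1\cap P_2$. The exact sequence
\[
0\to\mf a\to\mf p_1\oplus\mf p_2\to\mf g\to\mf n\to0,\qquad \mf n=\mf g/(\mf p_1+\mf p_2),
\]
shows that $T_f[1]=\bC(\mf n)$. Put $L=M_1\cap M_2$ and
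\[
\bar A=A/(U_1\cap U_2)=(M_1\cap P_2)\times_L(P_1\cap M_2).
\]
Let $r\colon\Par_A\to\Par_{\bar A}$ and $a_i\colon\Par_{\bar A}\to\Par_{M_i}$ be the natural maps. By Lemma~\ref{lem:GR} and the projection formula, our term is filtered with pieces
\[
a_{1*}\bigl(r_*\Sym^n\bC(\mf n)\otimes a_2^!\mc F\bigr),\qquad n\ge0.
\]
For $\mc E\in\QCoh(\Par_L)$, base change gives
\[
a_{1*}(\mc E\otimes a_2^!\mc F)=\Eis^{M_1}_{\nu_2}(\mc E\otimes\CT^{M_2}_{\nu_1}\mc F).
\]
So it suffices to filter $\bC(\mf n)$ and the cone of $\mc O\to r_*\mc O$ by pullbacks of objects of $\QCoh(\Par_L)$ with negative $\nu_1$-weights.

For $\bC(\mf n)$, filter $\mf n$ by the weights of $\nu_1+\nu_2$. For $r_*\mc O$, apply Lemma~\ref{lem:contraction}(2) to $\bar A$ and $\nu_1+\nu_2$; its hypothesis holds with $m=0$ by part (1) for $A$. The resulting $\mc R$ is the direct image of $\mc O$ along $\Par_{L\ltimes(U_1\cap U_2)}\to\Par_L$. By part (1) for $\nu_1$, it is the sum of $\mc O$ and an object with negative $\nu_1$-weights.
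\end{proof}

\begin{corollary}\label{cor:geom}
Let $\mc F\in\Bas_{M_2}^\chi$.
\begin{enumerate}
\item The $w$-th term has $\nu_1$-weights $\le\langle\nu_1,w\bar\chi\rangle$. In weight $\langle\nu_1,w\bar\chi\rangle$ it agrees with $\Phi_w(\mc F)$.
\item If $\mc F$ is cuspidal, the part of that weight vanishes unless $wM_2\subset M_1$.
\item If $\chi$ is neutral, then $\Eis_{\nu_2}\mc F$ is basic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:weights}, $\CT^{wM_2}_{\nu_1}(w\mc F)$ has $\nu_1$-weights $\le\langle\nu_1,w\bar\chi\rangle$. The inequality is strict if $\mc F$ is cuspidal and $\nu_1$ is not central in $wM_2$. This gives (1) and (2). In (3), the bound is $0$ for every $\nu_1$ in $\wh G_\der$.
\end{proof}

\section{Cuspidal local systems on Vogan stacks}\label{s:lusztig}

Keep the notation of \S\ref{ss:discrete}. The finite group $S\cap J$ is the component group of $Z_J(c)$. So its representations are the equivariant local systems on the nilpotent orbit of $c$ in $\mf j$.

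\begin{definition}[{\cite[\S12]{BMK}}]
A representation of $S$ is \emph{cuspidal} if its restriction to $S\cap J$ is a sum of cuspidal local systems in the sense of \cite[2.4]{L84}.
\end{definition}

Lusztig's notion is compatible with products, isogenies, automorphisms and duals. Hence an irreducible representation of $S$ is cuspidal as soon as one constituent of its restriction is.

A representation $\rho$ of $S$ gives an $H$-equivariant vector bundle $\mc L_\rho$ on $C=H/S$. The action of $\mf h_J$ trivializes the tangent bundle of $C$. It therefore defines an $H$-invariant flat connection on $\mc L_\rho$, with finite monodromy. We state Lusztig's results for these connections. This is harmless, by the Lefschetz principle and the Riemann--Hilbert correspondence.

\begin{enumerate}
\item[(L1)] \cite[4.4]{L95}. If $\rho$ is cuspidal, the $!$- and $*$-extensions of $\mc L_\rho$ from $C$ to $V$ agree.
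\item[(L2)] \cite[4.4, 7.5]{L95}. Let $\mc L$ be an irreducible non-cuspidal $H_J$-equivariant local system on $C$. There is a proper parabolic $P'=M'\ltimes U'$ of $J$, with $\iota(\Gm)\subset M'$, such that the open orbit of $V_{M'}$ is distinguished in $M'$ and carries a cuspidal local system $\mc L'$ with the following property. A shift of $\mathrm{IC}(\mc L)$ is a summand of the pull-push of $\mathrm{IC}(\mc L')$ along $\V_{M'}\leftarrow\V_{P'}\to\V_J$.
\item[(L3)] \cite[\S\S10--15]{L84}, \cite{LS}. For simple simply connected groups, the following table lists the nilpotent orbits that carry irreducible cuspidal local systems, and the number of these.
\end{enumerate}
\[
\begin{array}{lll}
\text{group}&\text{orbit}&\text{number}\\ \hline
\SL_n&(n)&|(\mathbb Z/n)^\times|\\
\mathrm{Sp}_{N}&(2,4,6,\dots)&1\\
\mathrm{Spin}_N&(1,3,5,\dots)&1\\
\mathrm{Spin}_N&(1,5,9,\dots)\text{ or }(3,7,11,\dots)&1\ (N\text{ odd}),\ 2\ (N\text{ even})\\
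G_2,\ F_4,\ E_7,\ E_8&G_2(a_1),\ F_4(a_3),\ E_7(a_5),\ E_8(a_7)&1\\
E_6&E_6(a_3)&2
\end{array}
\]

\part{Cuspidal coherent sheaves}\label{p:cusp}

\section{Restriction to the discrete locus}\label{s:restriction}

Let $\mc D_G^-$ be generated by the objects $\Eis_\nu\mc H$, where $\nu$ is an admissible cocharacter of $\wh G_\der$ and $\mc H$ has negative $\nu$-weights.

\begin{proposition}\label{prop:strata}
Let $\mc F$ be cuspidal, and let $C=Hc\subset V_\lambda$ be an orbit such that $(\lambda,c)$ is not discrete.
\begin{enumerate}
\item The object $\loc{X_C}\mc F$ lies in $\mc D_G^-$.
\item It is zero if $\loc{X_{C'}}\mc F=0$ for all orbits $C'\ne C$ whose closure contains $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:cochar}, and put $P=P_\nu=M\ltimes U$. Since $[\mf h_P,c]=V_P$, the orbit $C_M=H_Mc$ is open in $V_M$, and $H_Uc$ is open in $c+V_U$. Orbits of unipotent groups are closed, so $H_Uc=c+V_U$. Put $Y=X_{C_M}\subset\Par_M$. Then $q^{-1}Y=X_{H_Pc}$.

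Along $Y$, the group $H^2\bC(\mf p)$ is a quotient of $V_P/[\mf h_P,c]=0$. So it vanishes on an open substack $\Omega\supset Y$. Then $\Omega$ and $q^{-1}\Omega$ are smooth, and on them $\IndCoh=\QCoh$ and $\sigma^!=\sigma^*$. Let $s\colon\Par_M\to\Par_G$ be the natural map, and put
\[
\mc H=\loc{q^{-1}Y}\,p^!\mc F,\qquad \mc R=\sigma^!\mc H=\loc Y\,s^!\mc F .
\]
These are direct images from $q^{-1}\Omega$ and $\Omega$, and $q_*\mc H=\loc Y\CT_\nu\mc F$ has negative weights. So Lemma~\ref{lem:contraction} gives:
\begin{equation}\label{eq:R}
\mc R\text{ has negative $\nu$-weights, and $\mc H$ is filtered by the }q^*\mc R_k .
\end{equation}

\emph{Case (b).} The same argument applies to $-\nu$, with the same $\mc R$. Hence $\mc R=0$ and $\mc H=0$. The map $q^{-1}Y\to X_C$ is surjective, because the parabolic subgroup $H_c^\circ\cap P$ meets every unipotent class of $H_c$. The stack $\Par_G$ is smooth along $X_C$, so the fiber test gives $\loc{X_C}\mc F=0$.

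\emph{Case (a).} Now $p$ maps $q^{-1}Y$ isomorphically onto $X_C$. By Lemma~\ref{lem:GR}, $\loc{X_C}\mc F$ is filtered with pieces
\[
p_*\bigl(\Sym^n(\bC(\mf g/\mf p)[1])\otimes\mc H\bigr).
\]
The module $\mf g/\mf p$ is filtered by representations of $M$ of negative weight. So \eqref{eq:R} proves (1). It also reduces (2) to showing that $\mc R=0$.

Let $P^-=M\ltimes U^-$ be the opposite parabolic, with maps $p_-$, $q_-$, $\sigma_-$. We claim that
\[
(c+V_{U^-})\cap C=H_{U^-}c .
\]
Indeed, $H_{U^-}H_Pc$ is a $\nu$-stable open neighborhood of $c$ in $C$. So it contains any $N$ in the left side. Write $N=uc'$ with $u\in H_{U^-}$ and $c'\in V_P$. Then $c'\in(c+V_{U^-})\cap V_P=\{c\}$, which proves the claim.

The closure of the orbit of any point of $C_M+V_{U^-}$ contains $C$. By the hypothesis of (2) and the claim, the local cohomology of $p_-^!\mc F$ along $q_-^{-1}Y$ equals its local cohomology along $X_{H_{P^-}c}$. Since $H_c\cap P^-=H_c\cap M$, the map $\sigma_-$ identifies $Y$ with $X_{H_{P^-}c}$. Apply Lemma~\ref{lem:GR} to $\sigma_-$ and push forward along $q_-$. We find that $\loc Y\CT_{-\nu}\mc F$ is filtered with pieces
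\[
\Sym^n(\bC(\mf u^-)[1])\otimes\mc R .
\]
Suppose that $\mc R\ne0$. Its top $\nu$-weight is negative, and it occurs only in the piece $n=0$. So this weight occurs in $\CT_{-\nu}\mc F$. But $\CT_{-\nu}\mc F$ has positive $\nu$-weights by Lemma~\ref{lem:weights}, a contradiction.
\end{proof}

\begin{theorem}\label{thm:restriction}
Let $\mc F\in\mc D_G$ be cuspidal.
\begin{enumerate}
\item If $j^*\mc F=0$, then $\mc F=0$.
\item If $\mc G$ is coherent and $\D\mc G$ is basic, then $\Hom(\mc G,\mc F)\simeq\Hom(j^*\mc G,j^*\mc F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mc F'$ be the fiber of $\mc F\to j_*j^*\mc F$. We must show that $\Hom(\mc G,\mc F')=0$, for every coherent $\mc G$ in (1) and for the given $\mc G$ in (2). This complex is a quasi-coherent sheaf on the coarse moduli space. By the fiber test, it suffices to show that its local cohomology at each $\Lambda$-point $\lambda$ vanishes. That local cohomology is $\Hom(\mc G,\loc{X_V}\mc F')$.

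Now $\loc{X_V}\mc F'$ is a finite extension of the objects $\loc{X_C}\mc F$ with $C$ not discrete. In (1) these vanish, by Proposition~\ref{prop:strata}(2) and descending induction on $\dim C$. In (2) they receive no maps from $\mc G$, by Proposition~\ref{prop:strata}(1) and Corollary~\ref{cor:dual}.
\end{proof}

\section{Cuspidal vector bundles}\label{s:bundles}

\subsection{The cuspidal inequalities}
Let $\lambda$ be any semisimple parameter, and let $\mc V$ be a vector bundle on $\V=V/H$ with fiber $W$ at $0$. As $H$ is reductive, there is a map $\mc O\otimes W\to\mc V$ that is the identity at $0$. It is an isomorphism, since $\mu$ contracts $V$ to $0$.

For a representation $E$ and a cocharacter $\nu$, let $\|E\|_\nu$ be the sum of the absolute values of the $\nu$-weights of $E$, with multiplicity. Put
\[
\delta=\det V,\qquad \Delta(\nu)=\|V\|_\nu-\|\mf h\|_\nu .
\]
The two sums of segments that define $\mc P_\lambda$ have support functions $\frac12(\|V\|_\nu-\langle\nu,\delta\rangle)$ and $\frac12\|\mf h\|_\nu$. So $\xi$ lies in the interior of $\mc P_\lambda$ if and only if
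\begin{equation}\label{eq:interior}
\langle\nu,2\xi+\delta\rangle<\Delta(\nu)\qquad\text{for all nonzero }\nu\in X_*(T).
\end{equation}
Integral $\nu$ suffice because both sides are linear on the cones of a rational fan. We call $W$ \emph{interior} if all its weights satisfy \eqref{eq:interior}.

\begin{proposition}\label{prop:criterion}
The sheaf $\mc V_W$ is cuspidal if and only if $W$ is interior.
\end{proposition}

\begin{proof}
Fix a nonzero admissible cocharacter $\nu_0$ of $\wh G_\der$. By base change, $\CT_{\nu_0}\mc V_W$ is computed on $\mf Y=\V\times_{\Par_G}\Par_{P_{\nu_0}}$. Since $\lambda$ is semisimple, the conjugates of $P_{\nu_0}$ containing it are the groups $P=P_\nu$, with $\nu$ a cocharacter of $H$ that is $\wh G$-conjugate to $\nu_0$. They form finitely many closed $H$-orbits in the flag variety. So the reduced stack of $\mf Y$ is the disjoint union of the corresponding $\V_P$, and $\CT_{\nu_0}\mc V_W$ has one summand for each.

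Apply Lemma~\ref{lem:GR} to $f\colon\V_P\to\mf Y$. The complex $T_f$ is the fiber of a map
\[
[\mf h/\mf h_P\to V/V_P]\to\bC(\mf g/\mf p).
\]
So it is built from representations of $H_P$ with negative $\nu$-weights. Up to shift, the $!$-pullback of $\mc O\otimes W$ to $\V_P$ is given by the representation
\[
W\otimes\det(V/V_P)\otimes\det(\mf h/\mf h_P)^{-1}.
\]
As in Lemma~\ref{lem:contraction}(1), the direct image along $\V_P\to\V_M$ of a representation of $H_P$ has the same top weight as that representation. Hence only the piece $n=0$ contributes to the top $\nu$-weight of our summand. Conjugate $\nu$ into $T$. Then this top weight is exactly
\[
\max_\xi\ \tfrac12\bigl(\langle\nu,2\xi+\delta\rangle-\Delta(\nu)\bigr),
\]
where $\xi$ runs over the weights of $W$. Now use Lemma~\ref{lem:weights}.
\end{proof}

\begin{corollary}\label{cor:bundles}
Let $W\ne0$ be interior.
\begin{enumerate}
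\item The open point $\phi$ of $\V$ is discrete.
\item The sheaves $\wt{\mc V}_W$, $\D\mc V_W$ and $\D\wt{\mc V}_W$ are cuspidal.
\item For cuspidal $\mc F$, we have $\Hom(\wt{\mc V}_W,\mc F)=\Hom(\mc O\otimes W|_S,e^*\mc F)$.
\item If $W$ is irreducible, then so is $W|_S$. Non-isomorphic irreducible interior representations have non-isomorphic restrictions.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:restriction}(1).

For coherent $\mc G$, the complex $\Hom(\Eis_P\mc G,\wt{\mc V}_W)$ is a module over $\mc O(Z_G)$. Its fibers are the complexes $\Hom(\Eis_P\mc G,\mc V_W)$ for the twists of $\lambda$. So $\wt{\mc V}_W$ is cuspidal, by the fiber test. Up to shift, $\D$ replaces $W$ by $W^\vee\otimes\det V^\vee\otimes\det\mf h$. This changes the sign of $2\xi+\delta$, so it preserves \eqref{eq:interior}. This proves (2).

Part (3) now follows from Theorem~\ref{thm:restriction}(2), since $j^*\wt{\mc V}_W=e_*(\mc O\otimes W|_S)$ and $e$ is finite \'etale over $\Par_G^\disc$. In degree $0$, the same theorem gives
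\[
H^0\Hom_\V(\mc O\otimes W,\mc O\otimes W')=\Hom_S(W,W')
\]
for interior $W$ and $W'$. So $W|_S$ determines $\mc O\otimes W$, and hence $W$. For $W'=W$ irreducible, the left side is $(\mc O(V)\otimes\End W)^H$. This equals $\Lambda$, because $\mu$ acts trivially on $\End W$. This proves (4).
\end{proof}

\subsection{Construction in the simply connected case}\label{ss:construction}

\begin{proposition}\label{prop:table}
Let $\wh G$ be simple and simply connected, with $\Gamma$ and $\lambda_0$ trivial. For each orbit in \textup{(L3)}, the number of irreducible interior representations of $H$ is at least the number in the table.
\end{proposition}

The proof occupies the rest of this section. We take $\iota$ dominant. Since $S$ is finite, a nonzero $\nu$ acts nontrivially on $V$.

\subsubsection{Type A}
Here $H$ is a torus, and the weights of $V$ are the simple roots $\alpha_i$. For $m\in(\mathbb Z/n)^\times$, the element $-\sum_i\{im/n\}\alpha_i$ is a weight, where braces denote fractional parts. Its coefficients lie in $(-1,0)$, so it is interior.

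\subsubsection{Types B, C and D}
For $x\in\mathbb R^a$ and $y\in\mathbb R^b$ with $|a-b|\le1$, put
\[
D(x,y)=\sum_{i,k}|x_i-y_k|-\sum_{i<i'}|x_i-x_{i'}|-\sum_{k<k'}|y_k-y_{k'}| .
\]
Let $r(z)$ be the number of $x_i>z$ minus the number of $y_k>z$. Counting the pairs separated by $z$ gives
\[
D(x,y)=\int r(z)\,\bigl(r(z)+b-a\bigr)\,dz\ \ge0,
\]
since the two factors are integers that differ by at most $1$. This is the classical hypermetric inequality for the line; see \cite[Ch.~6]{DL}. Write $\|y\|=\sum|y_k|$. If $a\ge b$, then also $D(0,y)\ge\|y\|$.

Let $E=\bigoplus E_k$ be the standard representation, graded by $\iota$. For $k\ge0$, the difference $\dim E_k-\dim E_{k+2}$ is the number of parts equal to $k+1$, which is $0$ or $1$. Let $x^k$ be the list of $\nu$-weights of $E_k$. Put $\epsilon=1$ in the symplectic case and $\epsilon=0$ in the orthogonal case. Then $E_k=0$ unless $k\equiv\epsilon\pmod 2$.

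The character of $\mf g$ is $\frac12(E\otimes E^\vee\pm\psi^2E)$. Here $\psi^2$ doubles all weights, and the sign is $+$ in the symplectic case. Taking the parts of degree $2$ and $0$ gives
\[
\Delta(\nu)=\|x^\epsilon\|+\tfrac12\sum_{k\in\mathbb Z}D(x^k,x^{k+2}).
\]
If $x^\epsilon=0$ and all the terms $D$ vanish, then $x^{\epsilon+2},x^{\epsilon+4},\dots$ vanish in turn, so $\nu=0$. Therefore
\begin{equation}\label{eq:classical}
\Delta(\nu)>\tfrac12\|x^\epsilon\|\qquad\text{for }\nu\ne0 .
\end{equation}

The space $V$ is $\bigoplus_{k\ge\epsilon}\Hom(E_k,E_{k+2})$, together with $\Sym^2E_1$ in the symplectic case. Let $\eta=\det(\bigoplus_{k>0}E_k)$. For the partitions $(2,4,6,\dots)$ and $(1,3,5,\dots)$ we get $\delta=2\eta$. So the character $-\eta$ is interior by \eqref{eq:classical}.

For $(1,5,9,\dots)$ and $(3,7,11,\dots)$ we get $\delta=\eta$. Take the lowest $\iota$-weight space of the spin representation. It is the spin representation of $\mf{so}(E_0)$, twisted by $-\eta/2$. Its weights satisfy $\langle\nu,2\xi+\delta\rangle\le\frac12\|x^0\|$, so it is interior by \eqref{eq:classical}. It is irreducible for $N$ odd, and it has two non-isomorphic summands for $N$ even.

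\subsubsection{Exceptional groups}
We use Bourbaki's numbering, with fundamental weights $\varpi_i$. The second column below lists the nodes labeled $2$ in the weighted Dynkin diagram; the other labels are $0$. The derived group of $H$ is a product of groups $\SL_n$, with standard representations $\mathbf n$, and $V=V'\oplus V''$ as shown.

Let $\Sigma$ be the sum of the weights of $V'$ of positive height, minus the sum of those of negative height. Here height is the pairing with the sum of the positive coroots of $H$. The character $\Sigma$ is trivial on the center of $H$. We list its coordinates on the simple factors, in the order in which they appear in $V'$.
\[
\begin{array}{lllll}
\text{orbit}&\text{nodes}&V'&V''&\Sigma\\ \hline
G_2(a_1)&2&\Sym^3\mathbf 2&0&(4,-4)\\
F_4(a_3)&2&\mathbf 2\otimes\Sym^2\mathbf 3&0&(2,-2),\ (6,0,-6)\\
E_6(a_3)&1,4,6&\mathbf 2\otimes\mathbf 2'\otimes\mathbf 2''&\mathbf 2'\oplus\mathbf 2''&(2,-2),\ (2,-2),\ (2,-2)\\
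E_7(a_5)&4,7&\mathbf 3\otimes\mathbf 2\otimes\mathbf 3'&(\mathbf 3')^\vee&(4,0,-4),\ (3,-3),\ (4,0,-4)\\
E_8(a_7)&5&\mathbf 4\otimes\bigwedge^2\mathbf 5&0&(6,2,-2,-6),\ (10,4,0,-4,-10)
\end{array}
\]
Summing the roots in $V$ gives, in the five cases,
\[
\delta=2\varpi_2,\quad 2\varpi_2,\quad 2\varpi_4-\varpi_1-\varpi_6,\quad 2\varpi_4-2\varpi_7,\quad 2\varpi_5 .
\]
Outside type $E_6$, take the character $\xi=-\delta/2$ of $H$. In type $E_6$, take the two characters $\xi=\varpi_1-\varpi_4$ and $\xi=\varpi_6-\varpi_4$. The summands of $V''$ then have determinants $3\varpi_1-\varpi_4$ and $3\varpi_6-\varpi_4$, and $2\xi+\delta$ is $\pm\frac13$ of their difference. So $\langle\nu,2\xi+\delta\rangle\le\frac13\|V''\|_\nu$ in every case, and it suffices to prove
\begin{equation}\label{eq:exceptional}
\bigl(\|V'\|_\nu-\|\mf h\|_\nu\bigr)+\tfrac23\|V''\|_\nu>0\qquad\text{for }\nu\ne0 .
\end{equation}

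We may assume that $\nu$ is dominant for $H$. Then $\|\mf h\|_\nu=\langle\nu,\Sigma_0\rangle$, where $\Sigma_0$ is twice the sum of the positive roots of $H$. Its coordinates on $\SL_n$ are $(2n-2,2n-6,\dots,2-2n)$. By the table, $\Sigma-\Sigma_0$ is a nonnegative combination of highest roots of simple factors. Hence
\[
\|V'\|_\nu-\|\mf h\|_\nu\ge\langle\nu,\Sigma-\Sigma_0\rangle\ge0 .
\]
Suppose that the left side of \eqref{eq:exceptional} is zero. Then $\nu$ is orthogonal to $\Sigma-\Sigma_0$ and trivial on $V''$. So $\nu$ centralizes every simple factor except possibly the first, say $\SL_n$. In type $G_2$ it is central, and we put $n=1$. The $\nu$-weights of $V'$ are then $y_1,\dots,y_n$, each repeated $m$ times, where
\[
(n,m)=(1,4),\ (2,6),\ (2,4),\ (3,6),\ (4,10).
\]
Thus $m\|y\|=\|\mf h\|_\nu=\sum_{i\ne k}|y_i-y_k|\le2(n-1)\|y\|$, which forces $y=0$. So $\nu$ is trivial on $V$, and $\nu=0$. This proves \eqref{eq:exceptional} and Proposition~\ref{prop:table}.\qed

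\section{Springer sheaves and the classification}\label{s:springer}

Consider the following statements, for all $\Lambda$, all $G$ such that $\wh G_\der$ has rank $\le r$, and all discrete $\phi$.
\begin{enumerate}
\item[$(\mathrm A_r)$] Every irreducible cuspidal representation of $S_\phi$ is the restriction of an interior representation.
\item[$(\mathrm B_r)$] The fiber at $\phi$ of a cuspidal sheaf contains only cuspidal representations.
\end{enumerate}
We prove both by induction, starting from the empty statement $(\mathrm A_{-1})$.

\subsection{Comparison of Springer sheaves}

\begin{proposition}\label{prop:B}
$(\mathrm A_{r-1})$ implies $(\mathrm B_r)$.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{ss:discrete}. Let $\rho$ be an irreducible non-cuspidal representation of $S$, and put $\mc L=\mc L_{\rho^\vee}$. We construct an Eisenstein series of neutral weight whose fiber at $\phi$ contains $\rho$.

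\emph{Step 1: the inducing data.} Apply (L2) to a constituent of $\mc L$. Choose a generic cocharacter $\nu$ of $Z(M')^\circ$ that defines $P'$, and put $P=P_\nu=M\ltimes U$. Then $V_M=V_{M'}$ and $V_U=V_{U'}$. Let $c_M$ be a point of the open orbit $C_M\subset V_M$, with stabilizer $S_M\subset H_M$. As $c_M$ is distinguished in $M'$, we have $S_M^\circ=Z_G\cdot Z(M')^\circ$. So $(\lambda,c_M)$ is discrete for $M$, and the group $J$ attached to it is $M'_\der$.

By (L1), (L2) and adjunction, the representation given by $\mc L'$ occurs in some
\[
E^k=H^k_{\mathrm{dR}}\bigl((c_M+V_U)\cap C,\ \mc L\bigr).
\]
Hence the $S_M$-module $E^k$ has an irreducible cuspidal quotient $\tau$. The connected group $Z(M')^\circ$ acts trivially on $E^k$, because $\mc L$ is $H_J$-equivariant as a local system. By $(\mathrm A_{r-1})$, there is an interior representation $W$ of $H_M$ with $W|_{S_M}=\tau^\vee$. Its central weight is neutral. Put
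\[
\mc G=\Eis_\nu\mc V_W .
\]

\emph{Step 2: $j^*\mc G$ is Hodge cohomology.} The sheaf $\mc G$ is the direct image of $\mc O\otimes W$ from $\mf Z=\Par_P\times_{\Par_M}\V_M$. By the Jordan decomposition, $K_U\theta/K_U=H_U\theta/H_U$. For $u\in H_U$, the operator $\mathrm{Ad}(u\theta)-q_F$ is invertible on every $\theta$-eigenspace of $\mf k_U$ other than $V_U$. So \eqref{eq:chart} gives
\begin{align*}
\mf Z&=\{(u,N)\in H_U\times V_P:\ uN-N=0\}/H_P\\
&=\{(x,N)\in\mf h_U\times V_P:\ [x,N]=0\}/H_P .
\end{align*}
Both equations take values in $V_U$. For $u=\exp x$ they differ by the automorphism $(e^{\mathrm{ad}\,x}-1)/\mathrm{ad}\,x$ of $V_U$. Thus $\mf Z$ is the relative spectrum of $\Sym(\mathbb L_{\V_P/\V_M}[1])$ over $\V_P$.

The map $\mf Z\to\Par_G$ factors through $\{(h,N)\in H\times V:hN=N\}/H$. The open part of this stack where $N\in C$ is the adjoint quotient $S/S$, which contains $Z_G\times BS$ as an open and closed substack. It follows that $j^*\mc G=e_*\mc G'$, where $\mc G'$ is a coherent sheaf on $Z_G\times BS$ supported at $1\in Z_G$.

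For a sheaf on $Z_G\times BS$, a superscript $\rho$ will denote the multiplicity complex of $\rho$, a module over $\mc O(Z_G)$. The group $H_U$ acts freely on $V_P\cap C$, and the quotient $Y$ is smooth over $V_M$. The description of $\mf Z$ gives
\begin{equation}\label{eq:hodge}
(\mc G')^\rho=\bigoplus_i\bigl(R\Gamma(Y,\Omega^i_{Y/V_M}\otimes\mc L)\otimes W\bigr)^{H_M}[i].
\end{equation}

\emph{Step 3: \eqref{eq:hodge} is nonzero.} Consider the Gauss--Manin $D$-module
\[
\mc M=H^k(Y,\Omega^\bullet_{Y/V_M}\otimes\mc L)
\]
on the affine space $V_M$. The group $H_M$ is reductive. So, by the Hodge--de Rham spectral sequence, it suffices to show that $(\mc M\otimes W)^{H_M}\ne0$.

The restriction of $\mc M$ to $C_M$ is $\mc L_{E^k}$. We therefore have an $H_M$-equivariant map of $D$-modules
\[
\mc M\to H^0(C_M,\mc L_\tau)
\]
that is surjective over $C_M$. By (L1) the target is a $!$-extension, so it has no nonzero quotient supported outside $C_M$. Hence the map is surjective. Then $(\mc M\otimes W)^{H_M}$ surjects onto $(\tau\otimes W)^{S_M}\ne0$.

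\emph{Step 4: conclusion.} Let $\mc F$ be cuspidal. Then $\Hom(\mc G,\mc F)=0$, since neutral weights are dominant. The sheaf $\D\mc G=\Eis_\nu\D\mc V_W$ is basic, by Corollaries~\ref{cor:bundles}(2) and~\ref{cor:geom}(3). So Theorem~\ref{thm:restriction}(2) gives $\Hom(\mc G',e^*\mc F)=0$. In particular,
\[
\Hom_{Z_G}\bigl((\mc G')^\rho,(e^*\mc F)^\rho\bigr)=0 .
\]
The perfect complex $(\mc G')^\rho$ has nonzero fiber at $1$. Hence the fiber of $(e^*\mc F)^\rho$ at $1$ is zero.
\end{proof}

\subsection{Lifting cuspidal representations}

\begin{proposition}
$(\mathrm B_r)$ implies $(\mathrm A_r)$.
\end{proposition}

\begin{proof}
By $(\mathrm B_r)$ and Corollary~\ref{cor:bundles}(4), restriction is an injection from irreducible interior representations to irreducible cuspidal ones. In the setting of Proposition~\ref{prop:table}, it is a bijection by (L3).

In general, let $\rho$ be an irreducible cuspidal representation of $S$, and let $\rho^\circ$ be a constituent of its restriction to $S\cap H^\circ$. Let $J_i$ be the simple factors of the simply connected cover of $J$, and let $H_i\supset S_i$ be the corresponding groups. There is an isogeny $Z_G\times\prod H_i\to H^\circ$, and the preimage of $S\cap H^\circ$ is $Z_G\times\prod S_i$.

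Write the pullback of $\rho^\circ$ as $\zeta\otimes\bigotimes\rho_i$. Each $J_i$ has rank $\le r$, so the first paragraph lifts $\rho_i$ to an interior representation $W_i$. The kernel of the isogeny lies in $Z_G\times\prod S_i$, so $\zeta\otimes\bigotimes W_i$ descends to a representation $W^\circ$ of $H^\circ$. It is interior, because both sides of \eqref{eq:interior} are sums over $i$.

The polytope $\mc P_\lambda$ is stable under $N_H(T)$, so $\Ind_{H^\circ}^HW^\circ$ is interior. Since $H=H^\circ S$, its restriction to $S$ is $\Ind_{S\cap H^\circ}^S\rho^\circ$, which contains $\rho$. By Corollary~\ref{cor:bundles}(4), one of its irreducible summands restricts to $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:III}}
Part (1) is Proposition~\ref{prop:criterion}, the paragraph before it, and Corollary~\ref{cor:bundles}(1). Part (2) follows from Corollary~\ref{cor:bundles}(4), $(\mathrm A_r)$ and $(\mathrm B_r)$.

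Let $\mc F$ be cuspidal. If $\rho$ is not cuspidal, then $(e^*\mc F)^\rho=0$ by $(\mathrm B_r)$ and the fiber test. If $\rho$ is cuspidal, then Corollary~\ref{cor:bundles}(3) gives
\begin{equation}\label{eq:corep}
\Hom(\wt{\mc V}_\rho,\mc F)=(e^*\mc F)^\rho .
\end{equation}
If all these complexes vanish, then $j^*\mc F=0$, and so $\mc F=0$ by Theorem~\ref{thm:restriction}(1). Hence the compact objects $\wt{\mc V}_\rho$ generate $\Cusp_G$. By Theorem~\ref{thm:restriction}(2), $j^*$ is then fully faithful on $\Cusp_G$.

Let $\mc H$ be a complex with cuspidal fibers on the image of $e$. It is a summand of $e_*e^*\mc H$. This is a sum of objects $e_*(\mc N\otimes\rho)$, with $\mc N\in\QCoh(Z_G)$ and $\rho=W|_S$ cuspidal. Each of them is the restriction of the cuspidal sheaf $t_*(\mc N\otimes W)$. This determines the essential image of $j^*$. Since $t$ is finite, it also shows that the inverse functor to $\mc D_G$ is $t$-exact. This proves (3).

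The simple quasi-coherent sheaves on $\Par_G^\disc$ are the irreducible representations of the groups $S_\phi$ at closed points. Their extensions can be computed on $Z_G\times BS$. This proves (4).\qed

\section{Semiorthogonal decompositions}\label{s:SOD}

\subsection{Weights of constant terms}
Write $\CT_P^\chi$ for the weight $\chi$ part of $\CT_P$, and put $\CT_b=\CT_{P_b}^{\chi_b}$. For $\mc F\in\mc D_G$, let
\[
B(\mc F)=\{b\in B(G):\ \CT_b\mc F\ne0\}.
\]
This set is empty only if $\mc F=0$. It consists of basic elements if and only if $\mc F$ is basic. Part (2) of the next lemma is a form of Langlands' combinatorial lemma.

\begin{lemma}\label{lem:langlands}
Let $P'$ be standard, with Levi subgroup $M'$, and let $\chi'\in X^*(Z(\wh M')^\Gamma)$.
\begin{enumerate}
\item Let $P\supsetneq P'$, and let $\chi$ be the restriction of $\chi'$ to $Z(\wh M)^\Gamma$. If $\chi'$ is dominant for $P'\cap M$, then $\bar\chi'\ge\bar\chi$. If it is strictly dominant, then $\bar\chi'\ne\bar\chi$.
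\item If $\CT_{P'}^{\chi'}\mc F\ne0$, then there is $b\in B(\mc F)$ such that $\chi_b$ is a restriction of $\chi'$ and $\bar\chi_b\ge\bar\chi'$.
\item Let $\mc F'\in\Bas_{M'}^{\chi'}$, and let $\xi$ be the dominant conjugate of $\bar\chi'$. Then every $b\in B(\Eis_{P'}\mc F')$ satisfies $\bar\chi_b\le\xi$. In particular, this set is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\bar\chi'-\bar\chi$ is a dominant rational weight of $\wh M_\der$, hence a nonnegative combination of positive roots. It is nonzero in the strict case.

For (2), suppose that $\chi'$ is not strictly dominant. Enlarge $M'$ by a $\Gamma$-orbit of simple roots whose coroots pair nonpositively with $\bar\chi'$, and restrict $\chi'$. By (1) applied to $-\chi'$, this does not decrease $\bar\chi'$. By transitivity, the constant term stays nonzero. Repeat until the weight is strictly dominant.

For (3), let $\nu$ be a dominant cocharacter of $\wh T^\Gamma$. Its average $\nu'$ over $\mathsf W_{M_b}$ is dominant and central in $M_b$. After scaling we may assume that $\nu'$ is integral. The weight $\langle\nu',\bar\chi_b\rangle$ occurs in $\CT_{\nu'}\Eis_{P'}\mc F'$. So Corollary~\ref{cor:geom}(1) gives
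\[
\langle\nu,\bar\chi_b\rangle=\langle\nu',\bar\chi_b\rangle\le\langle\nu',\xi\rangle\le\langle\nu,\xi\rangle .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:II}, parts (1) and (3)}
Let $\mc F\ne0$ be basic. Choose $P$ minimal such that $\CT_P^\chi\mc F\ne0$ for some neutral $\chi$; the group $P=G$ has this property. We claim that $\CT_P^\chi\mc F$ is cuspidal. Otherwise, by Lemma~\ref{lem:langlands}(1), there are $P'\subsetneq P$ and $\chi'$ with $\CT_{P'}^{\chi'}\mc F\ne0$ and $\bar\chi'\ge\bar\chi$. As $B(\mc F)$ consists of basic elements, Lemma~\ref{lem:langlands}(2) forces $\bar\chi'=\bar\chi$. This contradicts the minimality of $P$.

By Theorem~\ref{thm:III}(3), $\mc F$ therefore receives a nonzero map from a shift of one of the objects
\begin{equation}\label{eq:generators}
\Eis_P\wt{\mc V}_\rho,\qquad \wt{\mc V}_\rho\in\Cusp_M^\chi,\quad\chi\text{ neutral}.
\end{equation}
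These objects are compact. By Corollary~\ref{cor:geom}(3), $\Eis_P\Cusp_M^\chi\subset\Bas_G$ for neutral $\chi$. So the objects \eqref{eq:generators} generate $\Bas_G$. The orthogonality in (1) follows from the definition of $\Cusp_G$ and Corollaries~\ref{cor:dual} and~\ref{cor:bundles}(2).

If $G$ is semisimple, then $\Par_G^\disc$ is a disjoint union of classifying stacks of finite groups. So (3) follows from Theorem~\ref{thm:III}(3).\qed

\subsection{Proof of Theorem~\ref{thm:I}}
Semiorthogonality follows from Lemma~\ref{lem:langlands}(3) and the decomposition of $\mc D_G$ by central weights.

Let $\mc F\in\Bas_{M_b}^{\chi_b}$, and let $\nu$ define $P_b$. Both $\nu$ and $\bar\chi_b$ are dominant, with stabilizer $\mathsf W_{M_b}$. So $\langle\nu,w\bar\chi_b\rangle<\langle\nu,\bar\chi_b\rangle$ for $w\notin\mathsf W_{M_b}$. By Corollary~\ref{cor:geom}(1), the unit $\mc F\to\CT_b\Eis_{P_b}\mc F$ is an isomorphism. This proves full faithfulness.

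Next we prove generation. An object whose proper constant terms all vanish is basic. So, by induction on the rank, $\mc D_G$ is generated by the categories $\Eis_P\Bas_M^\chi$, with $P$ and $\chi$ arbitrary. By Lemma~\ref{lem:langlands}(3), it suffices to treat objects $\mc F\ne0$ with $B(\mc F)$ finite.

Let $b$ be maximal in $B(\mc F)$. By parts (1) and (2) of Lemma~\ref{lem:langlands}, $\CT_b\mc F$ is basic. Let $\mc F'$ be the cone of $\Eis_{P_b}\CT_b\mc F\to\mc F$. Then $b\notin B(\mc F')$, and every element of $B(\mc F')$ lies in $B(\mc F)$ or is smaller than $b$. So the downward closure of $B(\mc F')$ is strictly smaller than that of $B(\mc F)$, which is finite. By induction, $\mc F$ is a finite extension of objects in the given images.

Finally, we treat the opposite parabolics. Up to shift, $\D$ permutes the generators \eqref{eq:generators} for each $M_b$, and it negates their weights. The longest element of $\mathsf W$ conjugates $(P_b,-\chi_b)$ to $(P_{b^*}^\op,\chi_{b^*})$, for an order-preserving involution $b\mapsto b^*$ of $B(G)$. So applying $\D$ to compact objects gives full faithfulness, generation and the reversed semiorthogonality for the $\Eis_{P_b^\op}$. These statements pass to ind-completions.\qed

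\subsection{Proof of Theorem~\ref{thm:II}, parts (2) and (4)}
A dominant $\chi$ has image $b$ exactly when $M\subset M_b$, $\chi$ is neutral for $M_b$, and $\chi$ restricts to $\chi_b$. By Theorem~\ref{thm:I}, we may therefore replace $G$ by $M_b$ and assume that all weights are neutral.

Let $\wt{\mc V}_\rho$ and $\mc F$ be cuspidal sheaves of neutral weights on $\Par_{M_1}$ and $\Par_{M_2}$. Apply Corollary~\ref{cor:geom} with $\nu_1$ in $\wh G_\der$. Only the terms with $wM_2\subset M_1$ contribute in weight $0$. Those with $wM_2\ne M_1$ receive no maps from $\wt{\mc V}_\rho$, by Corollary~\ref{cor:dual}. Hence $\Hom(\Eis_{P_1}\wt{\mc V}_\rho,\Eis_{P_2}\mc F)$ has a finite functorial filtration with pieces
\begin{equation}\label{eq:pieces}
\Hom(\wt{\mc V}_\rho,w\mc F),\qquad wM_2=M_1 .
\end{equation}
By \eqref{eq:corep}, each piece is a $t$-exact functor of $\mc F$.

By \eqref{eq:corep} again, two of the sheaves $\wt{\mc V}_\rho$ are either orthogonal or come from twists of the same pair $(\phi,\rho)$, in which case they are isomorphic. Divide the pairs $(M,\wt{\mc V}_\rho)$ into $\mathsf W^\Gamma$-conjugacy classes. For each class, take the finite direct sum of the corresponding objects \eqref{eq:generators}. By \eqref{eq:pieces}, these compact generators are mutually orthogonal and their endomorphisms lie in degree $0$. For $M=G$ they are the sheaves $\wt{\mc V}_\rho$. This proves (2).

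For (4), take $P_1=P_2=P$. The functor $\Hom(\Eis_P\wt{\mc V}_\rho,\Eis_P-)$ is $t$-exact on $\Cusp_M^\chi$, and \eqref{eq:pieces} includes $w=1$. So its $i$-th cohomology on $\mc F$ has $H^i\Hom(\wt{\mc V}_\rho,\mc F)$ as a subquotient. If $\Eis_P\mc F=0$, all these groups vanish, and so $\mc F=0$.\qed

\begin{remark}
In \cite{BMK}, left-cuspidal and left-basic sheaves are defined as left orthogonals to antidominant Eisenstein series. They agree with the notions used here. Indeed, the coherent dominant Eisenstein series and the $\wt{\mc V}_\rho$ together generate $\mc D_G$. Applying $\D$, so do the coherent antidominant Eisenstein series and the $\wt{\mc V}_\rho$. By Corollary~\ref{cor:dual}, there are no maps from the second family to the first. Hence the left orthogonal to the category generated by the first family is $\Cusp_G$. The basic case is the same, using \eqref{eq:generators}.
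\end{remark}

\end{document}
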